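# Two-loop non-factorisable QCD corrections to off-shell tZj production at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Off-shell tZj production is known at NLO. At the next order the complete $2\to6$ virtual amplitude is out of reach. Its expansion about the top-quark pole requires the two-loop soft-gluon exchange between production and decay, which has so far been computed only for photons. In this article we derive this correction in QCD, in closed form, with full colour dependence and including all constant terms. It is governed by one function of one angle, built from polylogarithms of weight at most four. The same function applies to the $s$ and $t$ channels, and to any process with one coloured resonance and massless external partons.

## 1 Introduction

The associated production of a single top quark and a Z boson is sensitive to the $t\bar tZ$, $tWb$ and $WWZ$ couplings. It has been observed at the LHC and is now measured differentially [1,2]. Since the measurements are made on the decay products, predictions have to describe the production and decay of the top quark together.

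For on-shell top quarks, NLO QCD [3], NLO electroweak (EW) [4] and approximate NNLO threshold corrections [5] are available. Denner, Pelliccioli and Schwan [6] obtained the NLO QCD and EW corrections to the complete off-shell process. The practicable route to the next order is to treat the two-loop amplitude in the pole approximation. It then consists of factorisable corrections, given by on-shell amplitudes, and non-factorisable ones, caused by soft gluons that resolve the top-quark lifetime.

Non-factorisable corrections cancel against real radiation in observables that are inclusive in the resonance mass [7], but not in general. They are well understood at one loop [8,9]. At two loops they were the missing piece in the NNLO study of off-shell $t\bar t$ production in Ref. [10], where their inclusive contribution was inferred from a numerical small-width extrapolation. The closest work to ours is by Ahmadova, Buonocore, Grazzini and Savoini [11]. They computed the two-loop soft-photon corrections for a single resonance and found an iteration of the one-loop result plus a fermion-loop term. The extension to QCD was left open.

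Here we solve the QCD problem for a single resonance, to our knowledge for the first time. This takes the virtual production–decay interference in tZj production from one to two loops, at leading power in $\Gamma_t/m_t$. The calculation is entirely analytic. We do not give an NNLO cross section, which also needs the on-shell two-loop production amplitude and a numerical integration of the real corrections.

The derivation and its checks are given in Sect. 2. Section 3 contains the results and their comparison with the literature, and Sect. 4 our conclusions.

## 2 Details of the calculation

### 2.1 Description of the process

As in Ref. [6], we consider
$$pp\to e^+e^-\mu^+\nu_\mu\,J\,j_b+X$$
with a Born cross section of $\mathcal O(\alpha^6)$, five massless flavours and a unit CKM matrix. The channels with a resonant top quark are
$$q_u\,b\to q_d\,t\,e^+e^-,\qquad \bar q_d\,b\to\bar q_u\,t\,e^+e^-,\qquad \bar q_d\,q_u\to\bar b\,t\,e^+e^- .$$
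We label the $b$ or $\bar b$ of the production stage by 1, the $b$ from the decay by 2, and the light quarks by 3 and 4. In the Born colour state $|c\rangle$, the pairs (1,2) and (3,4) are singlets. The W and Z bosons are kept off shell.

Let $\mu_t^2=m_t^2-im_t\Gamma_t$, with $m_t$ the pole mass, and $\Delta=(p_t^2-\mu_t^2)/(2m_t)$. Our starting point is the standard separation of hard and soft momenta at leading power in $\Delta/m_t$ [9,12]:
$$\mathcal M=\frac{\tilde{\mathbf S}(\Delta)}{p_t^2-\mu_t^2}\sum_{\text{top spin}}\mathcal M_P\,\mathcal M_D,\qquad \tilde{\mathbf S}(\Delta)=-i\Delta\int_0^\infty dt\,e^{i\Delta t}\,\mathbf S(t).\tag{1}$$
Here $\mathcal M_{P}$ and $\mathcal M_D$ are the on-shell production and decay amplitudes, loop corrections included.

The non-factorisable factor $\mathbf S(t)$ is a vacuum expectation value of Wilson lines. The top quark, with velocity $v$, is a segment from $0$ to $tv$. The production partons $i\in P$ are lightlike lines attached at $0$, and the decay partons $j\in D$ are lightlike lines attached at $tv$. We normalise their directions by $n_i\cdot v=1$ and define
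$$x_{ij}=\frac{n_i\cdot n_j}{2}=\frac{m_t^2\;p_i\cdot p_j}{2(p_i\cdot p_t)(p_j\cdot p_t)}=\sin^2\frac{\theta_{ij}}2 ,\tag{2}$$
where the momenta are projected on shell and $\theta_{ij}$ is the angle in the top-quark rest frame.

**Colour structure.** Colour conservation at the decay vertex allows us to replace the segment by one copy for each decay parton. All lines then start at the origin, and those in $D$ have a bend at $tv$.

By non-abelian exponentiation [13], $\ln\mathbf S$ contains through two loops only the structures $\mathbf T_i^2$, $\mathbf T_i\cdot\mathbf T_j$ and the tripoles $f^{abc}\mathbf T_i^a\mathbf T_j^b\mathbf T_k^c$ on three distinct lines. Their coefficients do not depend on the representations. We eliminate $\mathbf T_i^2=-\sum_{j\ne i}\mathbf T_i\cdot\mathbf T_j$, so that the coefficient of each dipole is that of a singlet made of these two lines alone.

Two lines in $P$ give scaleless integrals. So do two lines in $D$, because their common segment cancels. Hence
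$$\ln\mathbf S=-\sum_{i\in P,\,j\in D}\mathbf T_i\cdot\mathbf T_j\;w(x_{ij})+\text{tripoles}+\mathcal O(\alpha_s^3).\tag{3}$$
The function $W=\exp(C_Fw)$ belongs to a single quark line running along $n_1$, $v$ and $n_2$.

The tripoles start at two loops, so at NNLO only their expectation value in $|c\rangle$ is needed. It vanishes, since any choice of three lines leaves a single generator on one of the two singlets.

**Orientation.** It does not matter whether line 1 is incoming or outgoing. After integration over the internal vertices, a position-space diagram is a parametric integral of a polynomial divided by a power of $\sum c_{ab}[-(r_a-r_b)^2+i0]$, with $c_{ab}\ge0$ and $r_a$ on the contour.

Write the points on line 1 as $r_a=-\varsigma s_an_1$, with $s_a\ge0$ and $\sum s_a=1$. Since $n_1^2=0$, the denominator is a power of $Q_0+\varsigma Q_1-i0$ with $Q_0,Q_1\ge0$. In dimensional regularisation, the $\varsigma$ contour can be rotated through the lower half plane from $(0,\infty)$ to $(0,-\infty)$. This turns an incoming quark into an outgoing antiquark. We therefore take line 1 as incoming.

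### 2.2 Input functions

We work in $d=4-2\epsilon$ dimensions, with $a=\alpha_s(\mu)/(4\pi)$ in the $\overline{\rm MS}$ scheme and $\beta_0=\frac{11}3C_A-\frac23n_f$. We abbreviate
$$x=x_{12},\qquad y=1-x,\qquad \tau=it,\qquad L=\ln\frac{\mu\tau e^{\gamma_E}}2,\qquad \ell=2L-\ln x ,$$
and write $\bar z=1-z$ for other variables. Harmonic polylogarithms $H_{\dots}$ [14] have argument $y$ unless stated otherwise.

Two published two-loop functions are used. The first is the heavy-quark jet function $B$ of Jain, Scimemi and Stewart [15], which is $W$ with $n_2=n_1$ set before renormalisation. The Laplace transform of their Eq. (39) reads
$$\begin{aligned}\frac{\ln B}{C_F}={}&a\,(4L^2+4L+4+\zeta_2)+a^2\beta_0\Big[\tfrac83L^3+\tfrac{32}3L^2+\tfrac{188}9L+\tfrac{562}{27}+\tfrac56\zeta_2-\tfrac13\zeta_3\Big]\\&+a^2C_A\Big[(\tfrac{16}3-8\zeta_2)L^2+(\tfrac{40}9-8\zeta_2-20\zeta_3)L-\tfrac{88}{27}+\tfrac{14}3\zeta_2-10\zeta_3-\tfrac{17}2\zeta_4\Big].\end{aligned}\tag{4}$$

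The second is the fully differential Drell–Yan soft function $S_{\rm DY}$ of Li, Mantry and Petriello [16], for directions $n_1,n_2$ and separation $b=tv$. This separation has $b^+b^-=t^2/x$ and $\vec b_\perp^{\,2}/(b^+b^-)=y$. We take the function in the form given in Ref. [17], with the logarithms restored from Eq. (6) of that reference:
$$\begin{aligned}\frac{\ln S_{\rm DY}}{C_F}={}&a\,(2\ell^2+2\zeta_2+4H_2)\\&+a^2\beta_0\Big[\tfrac23\ell^3+\tfrac{10}3\ell^2+\tfrac{56}9\ell+\tfrac{164}{27}+\tfrac53\zeta_2-\tfrac23\zeta_3+(4\ell+\tfrac{20}3)H_2+4H_3-4H_{2,1}\Big]\\&+a^2C_A\Big[(\tfrac83-4\zeta_2)(\ell^2+2H_2)+(\tfrac{64}9-28\zeta_3)\ell+\tfrac{208}{27}+\tfrac43\zeta_2-30\zeta_4\\&\qquad\qquad-8H_4-8H_{2,2}-16H_{3,1}-16H_{2,1,1}\Big].\end{aligned}\tag{5}$$

For a gluon of momentum $k$ we set $\omega=v\cdot k$, $z=n_1\cdot k/(2\omega)$ and $z_2=n_2\cdot k/(2\omega)$. Its phase space is
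$$\int[dk]\,f=\int 4\kappa\,\omega\,d\omega\,\langle f\rangle,\qquad \kappa=\frac{\Gamma(1-\epsilon)\,(2\omega)^{-2\epsilon}}{\Gamma(1-2\epsilon)\,(4\pi)^{2-\epsilon}},\qquad \langle f\rangle=\frac{\Gamma(1-2\epsilon)}{\Gamma(1-\epsilon)^2}\int_0^1\frac{dz}{(z\bar z)^{\epsilon}}\,f,$$
where an azimuthal average about $n_1$ is understood. We repeatedly use [18]
$$\langle z^{-i}z_2^{-j}\rangle=\frac{\Gamma(1-2\epsilon)\,\Gamma(1-\epsilon-i)\,\Gamma(1-\epsilon-j)}{\Gamma(1-\epsilon)^2\,\Gamma(2-2\epsilon-i-j)}\;{}_2F_1(i,j;1-\epsilon;y).\tag{6}$$
Two special cases of this hypergeometric function, and their differential equations, are
$$\begin{aligned}F(z)&=z\,{}_2F_1(1,1;1-\epsilon;\bar z),& z\bar zF'&=\epsilon(z-F),\\ G(z)&=z^{-2\epsilon}{}_2F_1(-2\epsilon,1;1-\epsilon;\bar z),& z\bar zG'&=\epsilon(z^{-2\epsilon}-G).\end{aligned}\tag{7}$$
Finally, we define $\eta=1/(1-2\epsilon)$, $c_0=\Gamma(1+\epsilon)\Gamma(1-2\epsilon)/\Gamma(1-\epsilon)$ and
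$$\begin{aligned}\sigma&=\Gamma(1+2\epsilon)\Gamma(1-2\epsilon)&&=1+4\zeta_2\epsilon^2+28\zeta_4\epsilon^4+\dots,\\ c_1&=\sigma\cos2\pi\epsilon&&=1-8\zeta_2\epsilon^2-32\zeta_4\epsilon^4+\dots,\\ c_2&=\Gamma(1-2\epsilon)^2/\Gamma(1-4\epsilon)&&=1-4\zeta_2\epsilon^2-16\zeta_3\epsilon^3-36\zeta_4\epsilon^4+\dots,\\ c_3&=c_2\,\Gamma(1-2\epsilon)\Gamma(1+\epsilon)^2\cos\pi\epsilon&&=1-4\zeta_2\epsilon^2-14\zeta_3\epsilon^3-39\zeta_4\epsilon^4+\dots,\\ c_4&=\sigma c_0\frac{\Gamma(1-3\epsilon)\Gamma(1-2\epsilon)}{\Gamma(1-\epsilon)\Gamma(1-4\epsilon)}&&=1+4\zeta_2\epsilon^2-8\zeta_3\epsilon^3-8\zeta_4\epsilon^4+\dots\end{aligned}\tag{8}$$

### 2.3 Reduction to a remainder function

In Sects. 2.3–2.6 all quantities are bare. At each loop order $W$ is a power of $\tau$, so its Fourier transform is fixed by its discontinuity at real $\Delta>0$. The corresponding cuts pass through the top quark and a set $X$ of soft partons, with total energy $E_X$ in the top-quark rest frame.

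Let $J_{ab}(X)$ be the soft amplitude for a quark entering along $b$ and leaving along $a$. The cutting rules for $W$, and the definition of $S_{\rm DY}$, give
$$W=\sum_Xe^{-\tau E_X}\frac{\mathrm{tr}\,J_{v2}^\dagger J_{v1}}{N_c},\qquad S_{\rm DY}=\sum_Xe^{-\tau E_X}\frac{\mathrm{tr}\,J_{21}^\dagger J_{21}}{N_c}.\tag{9}$$
In $S_{\rm DY}$ line 2 is crossed to the initial state, which has no effect at this order. We define the remainder $R$ by
$$\ln W=\ln B-\tfrac12\ln S_{\rm DY}+R.\tag{10}$$
Computing only the difference from known soft functions is a familiar device, see e.g. Ref. [19]. The advantage of the combination (10) is that every contribution with $J_{21}=J_{v1}-J_{v2}$ drops out of $R$. This removes the entire one-loop term and the emission of quark pairs.

Let $e_p(k)=p/(p\cdot k)$ and $j_i=e_v-e_{n_i}$. We define $E_{ij}=-\omega^2j_i\cdot j_j$ and $E_S=E_{11}+E_{22}-2E_{12}$, so that
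$$E_{12}=\frac{z+z_2-x}{2zz_2}-1,\qquad E_{11}=\frac{\bar z}z,\qquad E_S=\frac x{zz_2}.\tag{11}$$

For two gluons $(q,\mu,A)$ and $(k,\nu,B)$, the tree-level current [20] is
$$J_{ab}=g^2\Big(\tfrac12\{t^A,t^B\}\,(e_a-e_b)^\mu(q)\,(e_a-e_b)^\nu(k)+[t^A,t^B]\,N_{ab}^{\mu\nu}\Big),$$
where $N_{ab}=K_a-K_b-\frac12e_a\wedge e_b$, with $(e\wedge e')^{\mu\nu}=e^\mu(q)e'^\nu(k)-e'^\mu(q)e^\nu(k)$ and
$$K_p^{\mu\nu}=\frac{p^\mu q^\nu-p^\nu k^\mu}{(q\cdot k)\;p\cdot(q+k)}-\frac{p\cdot(q-k)}{2\,p\cdot(q+k)}\left[\frac{p^\mu p^\nu}{(p\cdot q)(p\cdot k)}+\frac{g^{\mu\nu}}{q\cdot k}\right].\tag{12}$$
The tensor $N_{ab}$ is conserved in each index and odd under exchange of the gluons. The $C_F^2$ terms cancel in the logarithm. The two-gluon integrand of $\ln W$ is therefore
$$\tfrac12g^4C_FC_A\left[N_{v1}\cdot N_{v2}-\frac{E_{12}(q)E_{12}(k)}{4\omega_q^2\omega_k^2}\right],$$
and those of $\ln B$ and $\ln S_{\rm DY}$ are analogous.

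Now $N_{21}=N_{v1}-N_{v2}-Y$ with $Y=\frac12j_2\wedge j_1$. In the combination $R$, the square bracket thus becomes
$$-(N_{v1}-N_{v2})\cdot Y+\frac{E_S(q)E_{12}(k)+E_{12}(q)E_S(k)}{4\omega_q^2\omega_k^2}.$$
All products of two $K$ tensors have cancelled.

The one-loop single-gluon current equals the tree current times $g^2C_Ah_{ab}$. Using the symmetries $q\leftrightarrow k$ and $n_1\leftrightarrow n_2$ of the integrals, we obtain
$$\begin{aligned}\frac R{g^4C_FC_A}={}&\int[dq][dk]\,e^{-\tau(\omega_q+\omega_k)}\left[j_{1\mu}(q)N_{v1}^{\mu\nu}j_{2\nu}(k)+\frac{E_S(q)E_{12}(k)}{4\omega_q^2\omega_k^2}\right]\\&+\int[dk]\,\frac{e^{-\tau\omega}}{\omega^2}\,\mathrm{Re}\big[2(E_{12}-E_{11})h_{v1}+E_Sh_{21}\big]\;\equiv\;16\,\Sigma\int_0^\infty\frac{d\omega}\omega\,\kappa^2e^{-\tau\omega}.\end{aligned}\tag{13}$$
The last integral is proportional to $\Gamma(-4\epsilon)$, so that
$$R=-4a^2C_FC_A\,\frac\Sigma\epsilon\,[1+\mathcal O(\epsilon)].\tag{14}$$

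### 2.4 Single-emission contribution

For two massless lines the one-loop current is [21]
$$\mathrm{Re}\,h_{21}=-\frac\kappa{\epsilon^2}\,\Gamma(1-\epsilon)^2\,\Gamma(1+\epsilon)^2\cos(\pi\epsilon)\,E_S^{\,\epsilon}.$$
The massive current was computed in Ref. [22]. We rederive it in the form needed here, which is exact in $\epsilon$.

Set $n=n_1$. The current is proportional to $j_1$, so it suffices to use the polarisation
$$\chi(k)=-j_1(k)+\frac{k}{2\omega^2z},\qquad n\cdot\chi=0,\qquad v\cdot\chi=\frac{\bar z}{\omega z}.$$
The abelian part is scaleless. Let $p'=k-p$ and $\int_p=-i\int d^dp/(2\pi)^d$, with the prescriptions $v\cdot p+i0$ and $n\cdot p'-i0$. In Feynman gauge,
$$h_{v1}=\frac12\int_p\frac1{p'^2\;v\cdot p}\left\{\frac1\omega-\frac1{n\cdot p'}+\frac1{p^2}\left[2v\cdot p-\omega-2\varrho-\omega\,\frac{4\omega z-n\cdot p'-2\varrho}{n\cdot p'}\right]\right\},$$
where $\varrho=p\cdot\chi/v\cdot\chi$. In the first two terms a virtual gluon spans the emission from the top quark. The square bracket is the three-gluon vertex attached to $vv$ and to $vn$.

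In the $vv$ term, tensor reduction replaces $\varrho$ by $(p^2-p'^2)/(2\omega)$. In the $vn$ term we use the identity
$$\bar z\varrho=\omega z-\tfrac12n\cdot p'-z\,v\cdot p+\frac{p^2-p'^2}{4\omega}.$$
Dropping scaleless integrals leaves
$$h_{v1}=-\frac{I_1}2+\frac{I_1-I_2-2\omega I_3}{4\bar z}-\Big(2-\frac1{\bar z}\Big)\omega^2z\,I_4.$$
Feynman parameters give
$$\begin{aligned}I_1&=\int_p\frac1{p'^2\,(v\cdot p)(n\cdot p')}=-\frac{\kappa\sigma e^{2i\pi\epsilon}}{\epsilon^2},& I_2&=\int_p\frac1{p^2\,(v\cdot p)(n\cdot p')}=\frac{\kappa\sigma c_0z^{-2\epsilon}}{\epsilon^2},\\ I_3&=\int_p\frac1{p^2p'^2\,(v\cdot p)}=\frac{\kappa\sigma e^{2i\pi\epsilon}}{2\omega\epsilon^2},& I_4&=\int_p\frac1{p^2p'^2\,(v\cdot p)(n\cdot p')}=-\frac{\kappa c_0\,\mathcal B}{2\omega^2z},\end{aligned}$$
where, with $r=\bar z/z$,
$$\mathcal B=\int_0^\infty d\lambda\int_{\lambda-1}^{\lambda}d\lambda'\;\frac{(\lambda\lambda'-i0)^{-1-\epsilon}}{r\lambda+\lambda'+1}.$$
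After the rescaling $\lambda\to\lambda/r$, the quantity $r^{-\epsilon}\mathcal B$ depends on $r$ only through the integration limits. Differentiation yields two Beta integrals:
$$(r\partial_r-\epsilon)\,\mathcal B=\frac\sigma\epsilon\left[\frac{z^{-2\epsilon}}2+\frac{e^{2i\pi\epsilon}z}{c_0}\right].$$
By Eq. (7), the solution that is regular at $r=0$ is $\mathcal B=-\sigma\,(G/2+e^{2i\pi\epsilon}F/c_0)/\epsilon^2$. Hence
$$\mathrm{Re}\,h_{v1}=\frac\kappa{\epsilon^2}\Big[c_1\hat F-\frac{\sigma c_0}4\hat G\Big],\qquad \hat F=\frac12-F+\frac{F-1}{2\bar z},\qquad \hat G=2G-\frac{G-z^{-2\epsilon}}{\bar z}.\tag{15}$$

Integrating the series (7) term by term and applying Gauss's theorem gives
$$\langle F/z\rangle=-\frac1{2\epsilon},\qquad\langle F\rangle=(1-\epsilon)\eta^2,\qquad\langle G/z\rangle=2\langle z^{-1-2\epsilon}\rangle=-\frac{2c_4}{3\epsilon\sigma c_0},\qquad\langle G\rangle=\frac{\eta c_4}{\sigma c_0}.$$
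Together with Eq. (6), the second line of Eq. (13) therefore contributes
$$\Sigma_V=\frac1{2\epsilon^2}\Big\langle E_{12}\Big(c_1\hat F-\frac{\sigma c_0}4\hat G\Big)\Big\rangle-\frac{c_1(1+2\epsilon\eta^2)+\eta c_4}{8\epsilon^3}+\frac{c_3\,x^{-2\epsilon}M}{4\epsilon^3},\tag{16}$$
where $M={}_2F_1(-2\epsilon,-2\epsilon;1-\epsilon;y)$.

### 2.5 Double-emission contribution

We use the variables
$$\xi=\frac{\omega_q}{\omega_q+\omega_k},\qquad u=\frac{n_1\cdot q}{2\omega_q},\qquad s=\frac{q\cdot k}{2\omega_q\omega_k}.$$
The measure for the energy fraction is $d\xi\,(\xi\bar\xi)^{-1-2\epsilon}$, with total weight $-c_2/\epsilon$. Since $\langle E_S\rangle=-2F(x)/\epsilon$, the product term in Eq. (13) gives
$$\Sigma_P=\frac{c_2}{2\epsilon^2}F(x)\langle E_{12}\rangle.\tag{17}$$

In the other term, the $q$ integral of $j_{1\mu}(q)N_{v1}^{\mu\nu}$ is a conserved vector built from $n_1$, $v$ and $k$. It is thus a combination of $j_1(k)$ and $k$, and we may replace $j_2(k)$ by $j_1(k)E_{12}/E_{11}$. Current conservation also allows $j_1\to-\chi$ for both gluons. The scalar products needed are
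$$k\cdot\chi(q)=\frac{\omega_k(z+s-u)}{\omega_qu},\qquad\chi(q)\cdot\chi(k)=\frac{s-u-z+2uz}{2\omega_q\omega_kuz},$$
and those obtained by $q\leftrightarrow k$. Equation (12) then gives
$$\omega_q^2\omega_k^2\;j_1\cdot N_{v1}\cdot j_2\;\to\;\frac{E_{12}(k)}{u\bar z}\left[\xi C_1+\bar\xi C_0+\frac{\xi\bar\xi\,D}{4(\xi u+\bar\xi z)}\right],\tag{18}$$
with
$$C_1=\frac{\bar u}2\Big(\frac{u-z}s+z\Big),\qquad C_0=\frac{\bar z}2\Big(\frac{u-z}s-u\Big),\qquad D=(u-z)\Big(1-\frac{u+z-2uz}s\Big).$$

The angular integrals over $q$ follow from Eq. (6) with $(z,z_2,x)\to(u,s,z)$. For the first two terms of Eq. (18) they yield
$$\Sigma_C=-\frac{c_2}{2\epsilon^2}\Big\langle E_{12}\Big(\frac{F-1}{\bar z}+F-\epsilon\eta\Big)\Big\rangle.\tag{19}$$

In the last term we insert $1=\bar\xi^{4\epsilon}+(1-\bar\xi^{4\epsilon})$. The first part can be integrated exactly, because
$$\int_0^1d\xi\,\frac{(\bar\xi/\xi)^{2\epsilon}}{\xi u+\bar\xi z}=\frac\sigma{2\epsilon}\,\frac{(u/z)^{2\epsilon}-1}{u-z}.$$
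Equation (6) gives $\langle u^{2\epsilon-1}\rangle=c_0/\epsilon$, $\langle u^{2\epsilon-1}/s\rangle=0$ and $\langle(u/z)^{2\epsilon}/s\rangle=-c_0G/\epsilon$. Thus
$$\Sigma_D=\frac\sigma{8\epsilon^2}\Big\langle E_{12}\Big(c_0\hat G-2-2\,\frac{F-1}{\bar z}\Big)\Big\rangle.\tag{20}$$
The function $\hat G$ cancels exactly between Eqs. (16) and (20).

The second part, which we call $\Sigma_{\rm fin}$, carries the factor $1-\bar\xi^{4\epsilon}=-4\epsilon\ln\bar\xi+\dots$. Its integrand has no soft poles. Its angular singularities are integrable, since $s-u-z+2uz=-2\sqrt{u\bar uz\bar z}\cos\phi$, with $\phi$ the relative azimuth. It can therefore be evaluated in four dimensions.

There the azimuthal average of $1/s$ is $1/|u-z|$. Consequently $D$ averages to $2u\bar z$ for $u<z$ and to $-2z\bar u$ for $u>z$. Likewise, $E_{12}$ averages to $\theta(z-x)/z-1$. Using
$$\int_0^1\frac{d\xi\,\ln\bar\xi}{\xi u+\bar\xi z}=-\frac{\mathrm{Li}_2(1-z/u)}{u-z},$$
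we find $\Sigma_{\rm fin}=\epsilon\big[\int_x^1f\,dz/z-\int_0^1f\,dz\big]+\mathcal O(\epsilon^2)$, where
$$f=2\int_0^zdu\,\frac{\mathrm{Li}_2(1-z/u)}{u-z}-\frac{2z}{\bar z}\int_z^1du\,\frac{\bar u}u\,\frac{\mathrm{Li}_2(1-z/u)}{u-z}=4\zeta_3-2H_3(\bar z)+\frac{2z}{\bar z}H_{1,2}(\bar z).$$
The $z$ integration gives
$$\Sigma_{\rm fin}=\epsilon\big[2H_{2,2}-2H_{1,3}+4\zeta_3H_1-2\zeta_3-\tfrac32\zeta_4\big]+\mathcal O(\epsilon^2).\tag{21}$$

### 2.6 Remaining angular integrals

Define $\mathcal Kf(x)=-\epsilon\langle f(z)/z_2\rangle$, so that $\mathcal K1=1$, and let
$$Z=\mathcal KF,\qquad U=x\,\mathcal K(F/z),\qquad V=U-Z-\tfrac12 .$$
On the sphere of gluon directions,
$$E_{12}=\nabla\ln z\cdot\nabla\ln z_2,\qquad\nabla^2f(z)=z\bar zf''+(1-\epsilon)(1-2z)f'.$$
We integrate by parts at sufficiently negative $\epsilon$ and continue analytically.

The three averages left in Eqs. (16), (17), (19) and (20) are
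$$\langle E_{12}\rangle=\frac{F(x)-1}\epsilon-\eta,\qquad\langle E_{12}F\rangle=\frac V{2\epsilon}-(1-\epsilon)\eta^2,\qquad\Big\langle E_{12}\frac{F-1}{\bar z}\Big\rangle=\frac{Z-F(x)}\epsilon.\tag{22}$$
The first two follow directly from Eq. (11). For the third, write $(F-1)/\bar z=-1-zF'/\epsilon$ and integrate by parts using $\nabla^2\ln z_2=-\epsilon/z_2-1/\eta$.

Adding all contributions, we obtain a relation that is exact in $\epsilon$:
$$\begin{aligned}\epsilon^3(\Sigma-\Sigma_{\rm fin})={}&-\frac{c_1+c_2}4\,U+\frac{c_2}2F(x)^2+\frac{c_3}4x^{-2\epsilon}M\\&+\frac{2c_1-\sigma-c_2}4\,Z+\frac{c_2-c_4-2c_1+2\sigma}8+\frac{\epsilon\eta\,(\sigma-c_4)}4.\end{aligned}\tag{23}$$

It remains to find $U$ and $Z$. We differentiate $\mathcal Kf$ by moving $n_2$, and remove the resulting $1/z_2^2$ term with the identity $\langle\nabla\cdot(f\,\nabla z/z_2)\rangle=0$. This gives
$$xy\,\partial_x\mathcal Kf=\mathcal K\big[z\bar zf'+(x-z-\epsilon+2\epsilon z)f\big].$$
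For $f=F/z$, Eq. (7) turns this into
$$\partial_yU=2\epsilon\Big(\frac Ux+\frac Vy\Big).\tag{24}$$

Equation (7) also implies $\nabla^2F=\epsilon/\eta+2\epsilon^2F/z$. By rotational invariance $\mathcal K$ commutes with $\nabla^2$, so $\nabla^2Z=\epsilon/\eta+2\epsilon^2U/x$. Combined with Eq. (24), this shows that $T=y+V+xy\,\partial_xZ/\epsilon$ obeys $y\,\partial_yT=2\epsilon T$. Since $T$ is regular in the back-to-back configuration $y=0$, it vanishes. Therefore
$$\partial_yZ=\epsilon\,\frac{y+V}{xy}.\tag{25}$$

At $y=0$ we have $z_2=\bar z$, so $V=0$ and $Z=Z_0\equiv-\epsilon\langle F/\bar z\rangle$. Termwise integration of $F=z^{-\epsilon}{}_2F_1(-\epsilon,-\epsilon;1-\epsilon;\bar z)$ gives
$$Z_0=\frac{\Gamma(1-2\epsilon)^2\;{}_3F_2(-\epsilon,-\epsilon,-\epsilon;1-\epsilon,1-3\epsilon;1)}{\Gamma(1-\epsilon)\Gamma(1-3\epsilon)}=1-\zeta_2\epsilon^2-5\zeta_3\epsilon^3-\tfrac{31}2\zeta_4\epsilon^4+\dots$$

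Equations (24) and (25) are solved by iteration in $\epsilon$. The solution and the other expansions needed are
$$\begin{aligned}x^{2\epsilon}U&=(Z_0+\tfrac12)M-2\epsilon^2H_2+\epsilon^3(10H_{2,1}-2H_3)-2\epsilon^4(H_4-5H_{3,1}+H_{2,2}+19H_{2,1,1})+\dots,\\ Z&=1+\epsilon H_1+\epsilon^2(2H_{1,1}+2H_2-\zeta_2)+\dots,\\ M&=1+4\epsilon^2H_2+4\epsilon^3(H_3-3H_{2,1})+4\epsilon^4(H_4-3H_{3,1}+H_{2,2}+9H_{2,1,1})+\dots,\\ x^{2\epsilon}F(x)^2&=1+2\epsilon^2H_2+2\epsilon^3(H_3-H_{2,1})+2\epsilon^4(H_4+H_{3,1}+H_{2,2}+H_{2,1,1})+\dots\end{aligned}$$
With Eq. (8), the right-hand side of Eq. (23) becomes, through $\epsilon^4$,
$$\begin{aligned}&x^{-2\epsilon}\big[2\zeta_2\epsilon^2-3\zeta_3\epsilon^3+(2H_{3,1}+2H_{2,1,1}+6\zeta_2H_2-2\zeta_4)\epsilon^4\big]\\&\quad+Z\big[-4\zeta_2\epsilon^2+4\zeta_3\epsilon^3-14\zeta_4\epsilon^4\big]+2\zeta_2\epsilon^2-\zeta_3\epsilon^3+(\tfrac{23}2\zeta_4+2\zeta_3)\epsilon^4\\&=\epsilon^4\big[2H_{3,1}+2H_{2,1,1}-2\zeta_2H_2-2\zeta_3H_1+\tfrac{11}2\zeta_4+2\zeta_3\big].\end{aligned}$$
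Adding Eq. (21) and using Eq. (14), we find that the remainder is finite:
$$\boxed{R=-8a^2C_FC_A\big[H_{3,1}+H_{2,2}+H_{2,1,1}-H_{1,3}-\zeta_2H_2+\zeta_3H_1+2\zeta_4\big].}\tag{26}$$
Equation (10) therefore also holds for the renormalised functions.

### 2.7 Validation

None of the following three properties was used in the derivation.

**Infrared poles.** The known singularities of amplitudes with massive partons [23] predict the anomalous dimension of $w$. Subtracting the anomalous dimensions of $\mathcal M_P$ and $\mathcal M_D$ from that of the off-shell amplitude gives, for the finite part of $w$,
$$\frac{dw}{d\ln\mu}=\gamma_{\rm cusp}\ln x-\frac{2\gamma^Q}{C_F}=a\gamma_0+a^2\gamma_1+\dots,\tag{27}$$
$$\gamma_0=4(1+\ln x),\qquad\gamma_1=\tfrac53\beta_0\gamma_0+C_A\big[(\tfrac{16}3-8\zeta_2)\ln x-\tfrac83-8\zeta_2+8\zeta_3\big].$$
Equations (4) and (5) already reproduce Eq. (27), so $R$ must be finite. Its individual contributions have poles up to $1/\epsilon^4$. All four orders cancel above, as functions of $x$.

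**Collinear limit.** As $x\to0$, the divergence of $H_{1,3}$ in Eq. (26) cancels against that of $\zeta_3H_1$, and
$$R\to-22\,\zeta_4\,a^2C_FC_A.$$
A finite limit is expected. In the frame where $n_1$ and $n_2$ are back to back, the segment becomes lightlike, so $W/B$ can depend only on $\ell$.

**The weight-four constant.** In the same limit, $W/B$ is the factor by which a lightlike polygon changes when a short edge is inserted at a cusp. Its highest-weight part can thus be compared with planar $\mathcal N=4$ Yang–Mills theory. At $\ell=0$ and $y=1$, the weight-four term of Eq. (5) is $-84\zeta_4\,a^2C_A$. Our result for the constant in $\ln(W/B)$ is therefore
$$(42-22)\,\zeta_4\,a^2C_FC_A=20\,\zeta_4\,a^2C_FC_A.$$

Reference [24] writes the two-loop exponent of a polygon as $(-\zeta_2+7\zeta_3\epsilon-5\zeta_4\epsilon^2)$ times the one-loop exponent at $2\epsilon$. The additional constant and remainder function drop out of the ratio considered here. In terms of their coupling $2aN_c$, our one-loop exponent is $-\frac12(\epsilon^{-2}+\frac32\zeta_2)$. Their formula then predicts
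$$\tfrac52\,\zeta_4\,(2aN_c)^2=20\,\zeta_4\,a^2C_FC_A$$
at large $N_c$, in agreement with our value. This tests the finite part of Eq. (26), which the poles do not constrain.

## 3 Results

### 3.1 The two-loop correction factor

In terms of the renormalised coupling, the function in Eq. (3) is
$$w=2a\,e^{2\epsilon L-\epsilon\gamma_E}\,\Gamma(1-\epsilon)\left[\frac{1-F(x)}{\epsilon^2}+\frac1{\epsilon(1-2\epsilon)}\right]+a^2\left[-\frac{\beta_0\gamma_0}{4\epsilon^2}+\frac{\gamma_1}{4\epsilon}+w^{(2)}+\mathcal O(\epsilon)\right].\tag{28}$$
With $\Lambda_n=\mathrm{Li}_n(1-1/x)$, the finite part of the one-loop term is
$$w^{(1)}=4(1+\ln x)L+4+2\Lambda_2.\tag{29}$$

Inserting Eqs. (4), (5) and (26) into Eq. (10) gives our main result, $w^{(2)}=\beta_0w_\beta+C_Aw_A$, with
$$\boxed{\begin{aligned}w_\beta={}&4(1+\ln x)L^2+\big(\tfrac{44}3+\tfrac{20}3\ln x+4\Lambda_2\big)L+\tfrac{160}9+\tfrac{28}9\ln x+\tfrac{10}3\Lambda_2+2\Lambda_3,\\[6pt] w_A={}&\big[(\tfrac{16}3-8\zeta_2)\ln x-\tfrac83-8\zeta_2+8\zeta_3\big]L+(\tfrac83-4\zeta_2)\Lambda_2+(\tfrac{32}9-6\zeta_3)\ln x\\&+4\,\mathrm{Li}_4(y)+8\,S_{2,2}(y)-8\ln x\,\mathrm{Li}_3(y)-6\,\mathrm{Li}_2(y)^2+8\zeta_2\,\mathrm{Li}_2(y)\\&-\tfrac{64}9+4\zeta_2-10\zeta_3-\tfrac{19}2\zeta_4 .\end{aligned}}\tag{30}$$
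Here $S_{2,2}=H_{3,1}$ is a Nielsen polylogarithm. We have used $H_2^2=2H_{2,2}+4H_{3,1}$ and $H_{1,3}=H_1H_3-\frac12H_2^2$.

For tZj production we write $x_i=x_{i2}$. The Born colour state satisfies
$$\mathbf T_1\cdot\mathbf T_2|c\rangle=-C_F|c\rangle,\qquad(\mathbf T_3+\mathbf T_4)|c\rangle=0,$$
$$\langle c|\mathbf T_3\cdot\mathbf T_2|c\rangle=0,\qquad\langle c|(\mathbf T_3\cdot\mathbf T_2)^2|c\rangle=\frac{C_F}{2N_c}.$$
Equation (3) then yields, for all three partonic channels and all helicities,
$$\langle c|\mathbf S|c\rangle=e^{C_Fw(x_1)}+\frac{C_F}{4N_c}\big[w(x_3)-w(x_4)\big]^2+\mathcal O(a^3).\tag{31}$$
The second term describes two-gluon exchange with the light-quark line. All other NNLO virtual terms in Eq. (1) involve at most the one-loop soft matrix, which Eqs. (3) and (28) give exactly in $\epsilon$.

### 3.2 Comparison with literature results

After transformation to momentum space, the one-loop term of Eq. (28) agrees to all orders in $\epsilon$ with Eq. (15) of Ref. [11] when colour charges are replaced by electric charges. Its square acquires the factor $\Gamma(1+4\epsilon)/\Gamma(1+2\epsilon)^2$, as in their Eq. (20).

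The function $w_\beta$ is fixed by fermion loops and so has an abelian counterpart. The function $w_A$ has none. Its dependence on $L$ follows from known anomalous dimensions [23], whereas its value at $L=0$ as a function of the angle is new.

Table 1 shows the size of the two terms. An estimate based on fermion loops alone would keep only $\beta_0w_\beta$. The new term lowers this estimate by about 50% at $\theta=180^\circ$ and by about 20% at $\theta=90^\circ$.

| $\theta$ | $w^{(1)}$ | $\beta_0w_\beta$ | $C_Aw_A$ | $w^{(2)}$ |
|---|---|---|---|---|
| $180^\circ$ | 4.00 | 136.3 | −68.5 | 67.8 |
| $90^\circ$ | 2.36 | 84.9 | −18.2 | 66.7 |

*Table 1: Equations (29) and (30) at $L=0$, for $N_c=3$ and $n_f=5$.*

### 3.3 Dependence on the top-quark virtuality

The Fourier transform in Eq. (1) acts as
$$e^{\rho L}\to\Gamma(1+\rho)\,e^{\rho(L_\Delta+\gamma_E)},\qquad L_\Delta=\ln\frac{\mu\,m_t}{m_t^2-p_t^2-im_t\Gamma_t}.$$
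In particular, $L\to L_\Delta$ and $L^2\to L_\Delta^2+\zeta_2$.

We now subtract the infrared poles of $\mathcal M$, $\mathcal M_P$ and $\mathcal M_D$ in the $\overline{\rm MS}$ scheme [23]. By Eq. (27), this removes the poles of Eq. (28). Commutators of the subtraction operators produce only tripoles, which again drop out.

The finite non-factorisable factor that multiplies the Born amplitude is then $1+a\,\delta^{(1)}+a^2\delta^{(2)}$, with $\delta^{(1)}=C_Fw^{(1)}(x_1)$ and
$$\boxed{\begin{aligned}\delta^{(2)}={}&C_Fw^{(2)}(x_1)+\frac{C_F^2}2\big[w^{(1)}(x_1)\big]^2+\frac{C_F}{4N_c}\big[w^{(1)}(x_3)-w^{(1)}(x_4)\big]^2\\&+4\zeta_2C_F\Big[\beta_0(1+\ln x_1)+2C_F(1+\ln x_1)^2+\frac1{N_c}\ln^2\frac{x_3}{x_4}\Big].\end{aligned}}\tag{32}$$
All functions are evaluated at $L=L_\Delta$.

On the resonance peak, $L_\Delta=\ln(\mu/\Gamma_t)+i\pi/2$. For $\mu=m_t=173$ GeV and $\Gamma_t=1.3636$ GeV, the mass and width used in Ref. [6], its real part is about 4.8. Equation (32) gives the double logarithm of the width, the single logarithm and the constant at every resonant phase-space point. Like any virtual correction, it is scheme dependent until it is combined with real radiation.

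## 4 Conclusions

We have derived the two-loop non-factorisable QCD corrections to off-shell tZj production, Eqs. (30) and (32). The key step is Eq. (10), which expresses the unknown Wilson-line correlator through two known functions and a finite remainder that can be computed directly. The result has the predicted infrared poles. In the collinear limit, its weight-four constant agrees with an independent calculation of lightlike Wilson loops.

The function $w$ is universal for one coloured resonance with massless external partons. It also applies to tHj production, and to the $\bar tWZ$ contribution that Ref. [6] found to be sizeable. For $t$-channel single-top production, where the on-shell two-loop ingredients are known [25], it completes the two-loop virtual correction in the pole approximation.

The result holds at leading power near the top-quark pole and does not describe the far off-shell tails. We have not computed the colour tripoles, which do not contribute here but can do so when the Born amplitude has several colour structures. Two coloured resonances, as in $t\bar t$ production, require further functions. For tZj production, the only two-loop ingredient of the pole approximation still missing is the on-shell production amplitude.
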